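\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\nabla\times}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Invisible Dynamos and Prescribed Exterior Fields from the Polarizability Tensors of Multiple Small Eddies}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The magnetic field of a planet is generated in a conducting interior and observed from outside. We determine which exterior fields a kinematic dynamo in a ball can produce, among those that continue analytically across the surface: it can produce all of them. Given such a field and a growth rate $\lambda\ge0$, we construct a smooth, steady, incompressible flow, vanishing near the surface, that has a non-zero mode with exactly this exterior field and this rate. The choice of zero exterior field shows that invisible dynamos exist. The choice of an axial dipole shows that Cowling's theorem does not extend to the field seen from outside. The flow consists of disjoint small eddies, each characterised by a rank 2 polarizability tensor, whose contributions add. The eddies are arranged in infinitely many layers, and each layer cancels the field that leaks from the one before.

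\vspace{0.1in}
\noindent{\em MSC: 76W05, 35Q60, 86A25}

\vspace{0.1in}
\noindent{\bf Keywords:} Invisible Dynamo; Polarizability Tensors; Induction Equation; Cowling's Theorem; Mean-Field Theory

\section{Introduction}

Planetary and stellar magnetic fields are maintained by the motion of a conducting fluid. Only the potential field outside the conductor can be measured, so it is natural to ask what restrictions the induction equation places on that field. Two cases are of particular interest.

The first is the zero field. A dynamo is called \emph{invisible} if its magnetic field does not decay and yet vanishes identically outside the conductor. If such dynamos exist, then the absence of an exterior field does not exclude dynamo action. The second is an axisymmetric field. Cowling's theorem~\cite{cowling,kt} forbids a dynamo whose field is axisymmetric everywhere, but the observed field of Saturn is remarkably close to axisymmetric, with a dipole tilt below $0.007^\circ$~\cite{cao}.

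The first rigorous dynamos in a bounded conductor are due to Backus~\cite{backus} and Herzenberg~\cite{herzenberg}. The closest work on invisibility is that of Kaiser, Schmitt and Busse~\cite{ksb} and Kaiser~\cite{kaiser}, who proved that purely toroidal fields, which are automatically invisible, cannot be maintained. This leaves the question open, because an invisible field may have a poloidal part in the interior. The exact solutions of Lortz~\cite{lortz} have helical symmetry and need an unbounded conductor. \v{S}imkanin and Tilgner~\cite{st} searched numerically for invisible dynamos among helical flows. R\"adler and Geppert~\cite{rg} gave a mean-field model with a hidden mean field, but such a model does not control the fluctuating field. For Saturn, Stevenson~\cite{stevenson} proposed a sheared conducting layer, which attenuates the non-axisymmetric field without removing it. To our knowledge, neither an invisible dynamo nor a dynamo with an exactly axisymmetric non-zero exterior field has been constructed for the induction equation in a ball.

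Our starting point comes from metal detection. Building on Ammari, Chen, Chen, Garnier and Volkov~\cite{accgv}, Ledger, Lionheart and Amad~\cite{lla} showed that several small, well separated conductors respond to a magnetic field as a sum of dipoles. Each is described by a rank 2 polarizability tensor that does not depend on its position. We use this principle as a design tool, with small eddies in place of conductors at rest. Other ingredients are also borrowed. Herzenberg~\cite{herzenberg} already used small separated rotors. The tensor of an eddy is a localised form of the $\alpha$-effect of Steenbeck, Krause and R\"adler~\cite{skr}, which Childress~\cite{childress} and Roberts~\cite{roberts} justified asymptotically. Writing a symmetric matrix as a sum of contributions from oscillating waves goes back to Nash~\cite{nash}, and helical waves are used for this purpose by De Lellis and Sz\'ekelyhidi~\cite{ds}.

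An asymptotic formula leaves a remainder, and invisibility requires the remainder outside the conductor to be exactly zero. This paper makes two contributions. First, we remove the remainder. We prove that a mean-field mode can be converted into a true mode of a smooth flow without changing it near the boundary. Second, we construct mean-field modes with any prescribed exterior field. Together these answer both of the questions above.

Section~\ref{sect:single} states the model and characterises a single eddy. Section~\ref{sect:main} contains the main results, whose proofs rest on Sections~\ref{sect:proof1} and~\ref{sect:proof2}. Section~\ref{sect:ex} gives two explicit examples.

\section{Characterisation of a Single Small Eddy}\label{sect:single}

Let $\Omega$ be the unit ball in $\R^3$, filled with a fluid of unit magnetic diffusivity and surrounded by an insulator. For a steady velocity $u$ with $\nabla\cdot u=0$, the magnetic field $e^{\lambda t}B(x)$ solves the kinematic dynamo problem if
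\begin{subequations}\label{eq:dynamo}
\begin{align}
(\lambda-\Delta)B&=\curl(u\times B)&&\text{in }\Omega,\label{eq:ind}\\
\curl B&=0&&\text{in }\R^3\setminus\overline\Omega,\\
\nabla\cdot B&=0&&\text{in }\R^3,
\end{align}
\end{subequations}
and $B$ is continuous in $\R^3$ and tends to zero at infinity. We fix $\lambda\ge0$ throughout. All fields are real, and $|Z|$ denotes the measure of a set $Z$.

For small conductors at rest at points $z_n$, the leading term in \cite[Theorem 3.1]{lla} is a sum of dipole fields with moments $\mathcal M_nH_0(z_n)$, where $H_0$ is the background field. We do not apply that theorem directly, since our objects are flows and their number is infinite. Instead we derive its counterpart.

Let $v$ be smooth, compactly supported and divergence free, and let $\bar B$ be a constant vector. Put $u=(\lambda-\Delta)v$ and $b=(\bar B\cdot\nabla)v$. Then
\begin{equation}\label{eq:first}
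u\times\bar B=(\lambda-\Delta)(v\times\bar B),\qquad b=\curl(v\times\bar B).
\end{equation}
Thus $b$ is the field that the eddy $u$ induces from $\bar B$ at first order, and it is confined to the eddy. For this reason, disjoint supports will be the only spacing condition we need. At second order the eddy produces the electromotive force $u\times b$. For a small eddy with profile $V$, its integral is governed by the tensor
\[
\mathcal M[V]\bar B:=\int_{\R^3}(-\Delta V)\times(\bar B\cdot\nabla)V\dif\xi ,
\]
which is unchanged by translations of $V$.

\begin{lemma}\label{lem:tensor}
Let $e,e',n$ be orthonormal with $e\times e'=\pm n$, and let $\phi\in C_c^\infty(\R^3)$ satisfy $\int\phi^2=1$. For $m\ge1$ set
\[
W(\xi)=e\cos(mn\cdot\xi)+e'\sin(mn\cdot\xi),\qquad V=\mp m^{-5/2}\,\curl(\phi W).
\]
Then $\nabla\cdot V=0$, $|\nabla^jV|\le C_jm^{j-3/2}$ and $\mathcal M[V]=\pm n\otimes n+O(m^{-1})$.
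\end{lemma}
\begin{proof}
Since $\curl W=\mp mW$, we have
\begin{equation}\label{eq:V}
V=m^{-3/2}\big(\phi W\mp m^{-1}\nabla\phi\times W\big),
\end{equation}
which gives the derivative bounds. With $W'=-e\sin(mn\cdot\xi)+e'\cos(mn\cdot\xi)$,
\[
-\Delta V=m^{1/2}\big(\phi W+O(m^{-1})\big),\quad
(\bar B\cdot\nabla)V=m^{-1/2}\big((n\cdot\bar B)\phi W'+O(m^{-1}|\bar B|)\big).
\]
It remains to note that $W\times W'=e\times e'=\pm n$.
\end{proof}

Because the tensors of disjoint eddies add, a cluster of twelve can produce any electromotive force.

\begin{lemma}\label{lem:cluster}
Let $0<s\le1/2$, and let $Q$ be a cube with side $\eps=s^3$. For vectors $\bar T$ and $\bar B\ne0$ there is a smooth divergence free field $v$, supported in the interior of $Q$ and depending continuously on $(\bar T,\bar B)$ in every $C^j$ norm, with the following properties. Put $u=(\lambda-\Delta)v$, $b=(\bar B\cdot\nabla)v$ and $\varrho=(|\bar T|/|\bar B|)^{1/2}$. Then
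\begin{gather}
|\nabla^jv|\le C_j\varrho\,s^{6-4j},\label{eq:c1}\\
|u\times b|\le C|\bar T|,\qquad\Big|\frac1{|Q|}\int_Qu\times b\dif x-\bar T\Big|\le Cs|\bar T|.\label{eq:c2}
\end{gather}
Moreover, if a scalar function $\Psi$ satisfies $\eps^j|\nabla^j\Psi|\le1$ on $Q$ for $0\le j\le N$, then
\begin{equation}\label{eq:c3}
\Big|\int_Qu\,\Psi\dif x\Big|\le C_N\varrho\,s^{N-2}|Q|.
\end{equation}
The constants depend only on $\lambda$, $j$ and $N$.
\end{lemma}
\begin{proof}
Fix unit vectors $n_1,\dots,n_6$ such that the matrices $n_i\otimes n_i$ form a basis of the symmetric matrices. Apply Lemma~\ref{lem:tensor} with $m=1/s$, with each $n_i$ and with both signs. Use twelve fixed functions $\phi$ with disjoint supports inside the unit cube centred at $0$. This gives profiles $V_i^\pm$. The symmetric matrix
\begin{equation}\label{eq:S}
S=\frac{\bar T\otimes\bar B+\bar B\otimes\bar T}{|\bar B|^2}-\frac{(\bar T\cdot\bar B)\,\bar B\otimes\bar B}{|\bar B|^4}
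\end{equation}
satisfies $S\bar B=\bar T$. Write $S=\sum_ic_i\,n_i\otimes n_i$ and $c_i^\pm=\max(\pm c_i,0)$, so that $c_i^\pm\le C\varrho^2$. With $y$ the centre of $Q$, set
\[
v(x)=\eps^{3/2}\sum_{i,\pm}(c_i^\pm)^{1/2}\,V_i^\pm\big((x-y)/\eps\big).
\]
Continuity and (\ref{eq:c1}) follow at once. In particular $|u|\le C\varrho s^{-2}$ and $|b|\le C\varrho|\bar B|s^2$, which gives the first bound in (\ref{eq:c2}). As the supports are disjoint,
\[
\frac1{|Q|}\int_Q(-\Delta v)\times b\dif x=\sum_{i,\pm}c_i^\pm\mathcal M[V_i^\pm]\bar B=S\bar B+O(s|\bar T|).
\]
Also $|\lambda v\times b|\le Cs^8|\bar T|$. This proves the second bound.

Finally, by (\ref{eq:V}), in the variable $\xi=(x-y)/\eps$ the field $u$ is a sum of twelve terms $\varrho s^{-2}\,\mathrm{Re}\big(\psi(\xi)e^{\mathrm in_i\cdot\xi/s}\big)$. Each $\psi$ is compactly supported and has derivatives bounded independently of $s$. Integrating by parts $N$ times gives (\ref{eq:c3}).
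\end{proof}

\section{Main Results}\label{sect:main}

\subsection{Realisation of a Mean-Field Mode by Multiple Eddies}

We call $(B_0,F_0)$ a \emph{mean-field mode} if $B_0\in C^\infty(\overline\Omega)$, $F_0\in C_c^\infty(\Omega)$, the zero set of $B_0$ has measure zero and, for some constant $C_0$,
\begin{equation}\label{eq:mf}
\nabla\cdot B_0=0,\qquad(\lambda-\Delta)B_0=\curl F_0,\qquad|F_0|\le C_0|B_0|\qquad\text{in }\Omega.
\end{equation}
By (\ref{eq:S}), the inequality says that $F_0=\alpha B_0$ for a bounded symmetric tensor field $\alpha$.

\begin{theorem}\label{thm:real}
Let $(B_0,F_0)$ be a mean-field mode and let $\eta>0$. There are divergence free fields $u\in C_c^\infty(\Omega)$ and $B\in C^\infty(\overline\Omega)$ that satisfy (\ref{eq:ind}), with $B=B_0$ near $\partial\Omega$ and $|B-B_0|<\eta$ in $\Omega$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:pot} provides $u$ and a field $a\in C^1$, compactly supported in $\Omega$, such that $B=B_0+\curl a$ satisfies $|B-B_0|<\eta$ and $u\times B=F_0+(\lambda-\Delta)a$. Taking the curl and using (\ref{eq:mf}) gives (\ref{eq:ind}) in the sense of distributions. Since $u$ is smooth, elliptic regularity shows that $B$ is smooth.
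\end{proof}

\subsection{Dynamos with a Prescribed Exterior Field}

We call $B^e$ an \emph{admissible exterior field} if $B^e=\nabla\Phi$, where $\Phi$ is harmonic in $|x|>r_0$ for some $r_0<1$ and $\Phi=O(|x|^{-2})$ at infinity. The decay condition only excludes a magnetic monopole. The zero field and every finite sum of multipoles of degree at least one are admissible.

Expand $\Phi=\sum_{l\ge1}\Phi_l$ into solid harmonics homogeneous of degree $-l-1$. Since $\curl(x\times\nabla\Phi_l)=l\nabla\Phi_l$, we have
\begin{equation}\label{eq:Ae}
B^e=\curl A^e,\qquad A^e=\sum_{l\ge1}l^{-1}x\times\nabla\Phi_l,
\end{equation}
and $A^e$ is analytic in $|x|>r_0$. Cutting off $A^e$ inside $\Omega$ shows that a field $B_*$ as in the next theorem always exists.

\begin{theorem}\label{thm:ext}
Let $\lambda\ge0$, let $B^e$ be an admissible exterior field, and let $B_*\in C^\infty(\overline\Omega)$ be divergence free with $B_*=B^e$ on $\partial\Omega$. For every $\eta>0$ there is a divergence free $u\in C_c^\infty(\Omega)$ for which (\ref{eq:dynamo}) has a solution $B\not\equiv0$, smooth in $\overline\Omega$, with
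\[
B=B^e\quad\text{in }\R^3\setminus\Omega,\qquad|B-B_*|<\eta\quad\text{in }\Omega.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:base} gives a mean-field mode with $B_0=B^e$ on $\partial\Omega$ and $|B_0-B_*|<\eta/2$. Apply Theorem~\ref{thm:real} with $\eta/2$, and extend $B$ by $B^e$. The extension is continuous, and so it solves (\ref{eq:dynamo}). It is non-zero because it equals $B_0$ in an inner neighbourhood of $\partial\Omega$.
\end{proof}

\begin{corollary}\label{cor:inv}
Invisible dynamos exist. For every $\lambda\ge0$ there is a smooth, steady, incompressible flow in the ball that has a non-zero mode with growth rate $\lambda$ vanishing identically outside the ball.
\end{corollary}

\begin{corollary}\label{cor:dip}
For every $\lambda\ge0$ there is such a flow with a mode of growth rate $\lambda$ whose exterior field is exactly an axial dipole.
\end{corollary}

\begin{remark}
The field $B_*$ may be axisymmetric or, when $B^e=0$, purely toroidal. Such fields cannot be maintained, but they are uniform limits of steady dynamo fields with the same exterior field.
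\end{remark}

\begin{remark}
The results are kinematic, and the flows oscillate rapidly and are in general large. We do not claim that the mode we construct is the fastest growing mode of its flow.
\end{remark}

\section{Results for the Proof of Theorem~\ref{thm:real}}\label{sect:proof1}

\subsection{Arrangement of the Layers}

Fix an open ball $U$ with $\supp F_0\subset U$ and $\overline U\subset\Omega$, and put $d(x)=\operatorname{dist}(x,\R^3\setminus U)$. Let $d_q=2^{-q}d_0$ for $q\ge0$, where $d_0<1$ is a power of two so small that $d>12d_0$ on $\supp F_0$. Let $U_q$ be the union of the closed dyadic cubes of side $d_q$ on which $d\ge10d_q$. Then
\[
\{d>12d_q\}\subset U_q\subset U_{q+1}.
\]
The layers are $L_0=U_0$ and, for $q\ge1$, the closure $L_q$ of $U_q\setminus U_{q-1}$. They cover $U$ and have disjoint interiors. We have $\supp F_0\subset L_0$, and $d\le24d_q$ on $L_q$ for $q\ge1$.

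Choose smooth cut-off functions with
\[
\chi_q=1\text{ on }\{d\ge9d_q\},\qquad\chi_q=0\text{ on }\{d\le7d_q\},\qquad|\nabla^j\chi_q|\le C_jd_q^{-j}.
\]
We shall use two consequences:
\begin{itemize}
\item[(a)] $\supp\nabla\chi_q$ lies in $L_{q+1}$, at distance at least $d_q$ from $U_q$;
\item[(b)] $\chi_p$ vanishes near $L_q$ whenever $p\le q-2$.
\end{itemize}
Constants $C$, $C_*$ and $C_N$ in this section may depend on $\lambda$, $B_0$, $U$ and $d_0$. They do not depend on $q$ or on the parameters $\kappa_q$, $s_q$ introduced below.

An eddy is useless where the magnetic field is very weak, so we need to know that such places are rare.

\begin{lemma}\label{lem:sub}
There is $\gamma\in(0,1]$ such that $|\{x\in L_q:|B_0(x)|<\kappa\}|\le C\kappa^\gamma$ for all $q\ge1$ and $\kappa>0$.
\end{lemma}
\begin{proof}
These layers lie in the compact set $\overline U\cap\{d\le12d_0\}$. Near this set $(\lambda-\Delta)B_0=0$, so $B_0$ is analytic. It does not vanish on any open set. Each point of the compact set is therefore the centre of a ball on which $|\partial_e^jf|\ge c>0$, for some component $f$ of $B_0$, some direction $e$ and some $j\ge0$.

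If $j=0$, the sublevel set misses this ball for small $\kappa$. If $j\ge1$, we use the following one-dimensional fact (see~\cite{ccw}): if $|f^{(j)}|\ge c$ on an interval, then $|f|<\kappa$ on a subset of measure at most $C_j(\kappa/c)^{1/j}$. Apply this on lines parallel to $e$, and cover the compact set by finitely many of the balls.
\end{proof}

\subsection{Estimates for One Layer of Multiple Eddies}\label{sect:layer}

Let $\kappa_q\in(0,1]$, and let $s_q\le1/2$ be a power of two such that $\eps_q=s_q^3$ satisfies
\begin{equation}\label{eq:eps}
\eps_q\le d_q,\qquad\sqrt3\,\eps_q\|\nabla B_0\|_\infty\le\kappa_q.
\end{equation}
Divide $L_q$ into dyadic cubes $Q$ of side $\eps_q$, with centres $y_Q$. Call $Q$ \emph{good} if $|B_0(y_Q)|\ge\kappa_q$, and let $Z_q$ be the union of the other cubes. By (\ref{eq:eps}), $|B_0|<2\kappa_q$ on $Z_q$.

Write $[\,\cdot\,]$ for the H\"older seminorm of exponent $3/4$. Suppose that we are given two fields:
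\begin{itemize}
\item a bounded field $T_q$ supported in $L_q$, which is the electromotive force that the layer should produce;
\item a field $h$ with $[h]<\infty$ and $|h|\le\kappa_q/2$ on $L_q$, which stands for the long-range field of all the layers.
\end{itemize}
On a good cube, $B_Q:=(B_0+h)(y_Q)$ satisfies $\kappa_q/2\le|B_Q|\le C$. Let $v_Q,u_Q,b_Q$ be given by Lemma~\ref{lem:cluster}, with $\bar B=B_Q$ and with $\bar T$ the mean of $T_q$ over $Q$. Define
\begin{equation}\label{eq:P}
P_q=\sum_{Q\text{ good}}u_Q\times(B_0+h-B_Q+b_Q),\qquad D_q=P_q-T_q.
\end{equation}
Thus $D_q$ is the error made by the layer.

Let $G(x)=e^{-\sqrt\lambda|x|}/(4\pi|x|)$ be the fundamental solution of $\lambda-\Delta$. We cut off the potential of the error and put
\begin{equation}\label{eq:next}
\begin{gathered}
w_q=\chi_q\,(G*D_q),\qquad h_q=\curl w_q,\\
T_{q+1}=-2(\nabla\chi_q\cdot\nabla)(G*D_q)-(\Delta\chi_q)\,G*D_q.
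\end{gathered}
\end{equation}
By (a), $T_{q+1}$ is supported in $L_{q+1}$. Since $\chi_q=1$ on $L_q$,
\begin{equation}\label{eq:tel}
(\lambda-\Delta)w_q=P_q-T_q+T_{q+1}.
\end{equation}
The source $T_{q+1}$ is what the next layer must produce to cancel the leakage from $L_q$. To estimate it, let $H_q$ be the H\"older seminorm of $h$ on $L_q$, and set
\begin{gather*}
\tau_q=\|T_q\|_\infty,\qquad\sigma_q=(\tau_q/\kappa_q)^{1/2},\\
E_q=\|T_q\|_{L^\infty(Z_q)}|Z_q|^{1/3}+\tau_qs_q+\sigma_qs_q^{1/4}H_q.
\end{gather*}

\begin{lemma}\label{lem:layer}
There are constants $C_*$ and $C_N$, $N\ge1$, such that
\begin{align}
4^q\|D_q\|_\infty+[h_q]&\le C_*4^q\big(\tau_q+\sigma_qs_q+\sigma_qs_q^{1/4}H_q\big),\label{eq:L1}\\
\|w_q\|_{C^1}+\|h_q\|_\infty+\tau_{q+1}&\le C_*4^q\big(E_q+\sigma_qs_q\big),\label{eq:L2}\\
\tau_{q+1}&\le C_*4^qE_q+C_N16^q\sigma_qs_q^N.\label{eq:L3}
\end{align}
\end{lemma}
\begin{proof}
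We drop the index $q$ from $s,\eps,\tau,\sigma,H,Z$. We have $|\nabla^jG(x)|\le C_j|x|^{-1-j}$. For a bounded field $D$ supported in $\overline U$, this gives
\begin{itemize}
\item[(i)] $\|G*D\|_{C^1}+[\nabla G*D]\le C\|D\|_\infty$;
\item[(ii)] $\|G*D\|_{C^1}\le C\|D\|_\infty|Z|^{1/3}$, if $D$ is supported in $Z$;
\item[(iii)] $\|G*D\|_{C^1}\le C\|D\|_\infty\,\eps\log(1/\eps)$, if $D$ has mean zero on every dyadic cube of side $\eps$.
\end{itemize}
Estimate (i) is the standard bound for volume potentials. For (ii), the integral of $|x-y|^{-2}$ over a set of given measure is largest for a ball centred at $x$. For (iii), estimate the cubes within distance $4\eps$ of $x$ directly, and on every other cube subtract the value of the kernel at the centre.

Write $D_q=D^1+D^2+D^3+D^4$, where the sums run over good cubes and
\begin{align*}
D^1&=\sum\big(u_Q\times b_Q-T_q1_Q\big),&D^2&=-T_q1_Z,\\
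D^3&=\sum u_Q\times\big(h-h(y_Q)\big),&D^4&=\sum u_Q\times\big(B_0-B_0(y_Q)\big).
\end{align*}
By (\ref{eq:c2}), $|D^1|\le C\tau$, and the mean of $D^1$ on each cube is $O(\tau s)$. Separating the means and using (i) and (iii) gives $\|G*D^1\|_{C^1}\le C\tau s$. The term $D^2$ is bounded by $\tau$, and (ii) applies to it. Since $|u_Q|\le C\sigma s^{-2}$ and $\eps=s^3$,
\[
|D^3|\le C\sigma s^{-2}\eps^{3/4}H=C\sigma s^{1/4}H,\qquad|D^4|\le C\sigma s^{-2}\eps=C\sigma s.
\]
The first two derivatives of $\chi_q$ are $O(4^q)$. Together with (i), this proves (\ref{eq:L1}) and (\ref{eq:L2}).

For (\ref{eq:L3}) only the estimate of $D^4$ needs to be improved. Let $x\in\supp\nabla\chi_q$. By (a), $|x-y|\ge d_q\ge\eps$ for $y\in L_q$. Hence, for $j=0,1$, the components of
\[
y\mapsto\big(B_0(y)-B_0(y_Q)\big)\nabla^jG(x-y)
\]
satisfy the hypothesis of (\ref{eq:c3}), with $N+2$ in place of $N$, after division by $C_Nd_q^{-2}$. Summing over the cubes gives $|\nabla^jG*D^4(x)|\le C_Nd_q^{-2}\sigma s^N$, and (\ref{eq:L3}) follows.
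\end{proof}

\subsection{Elimination of the Residual Source}

We now choose the parameters, in the order given. Put
\[
\ell=\lceil9/\gamma\rceil,\qquad k=\ell+2,\qquad M=4(k+2).
\]

\emph{Step 1.} For $q\ge1$ let $\kappa_q=\bar\kappa\,2^{-\ell q}$. By Lemma~\ref{lem:sub}, (\ref{eq:eps}) implies $|Z_q|^{1/3}\le C\bar\kappa^{\gamma/3}8^{-q}$. We fix $\bar\kappa\le1$ so small that this gives
\begin{equation}\label{eq:p1}
C_*4^q|Z_q|^{1/3}\le2^{-k-1-q}\qquad(q\ge1).
\end{equation}

\emph{Step 2.} The zero set of $B_0$ has measure zero. We can therefore fix $0<\kappa_0\le\min(\bar\kappa,\eta/2)$ with
\begin{equation}\label{eq:p2}
2C_*C_0\,\big|\{x\in\overline U:|B_0(x)|<2\kappa_0\}\big|^{1/3}\le2^{-k-1}.
\end{equation}
Set
\[
t_0=\|F_0\|_\infty,\qquad t_q=\kappa_02^{-kq}\quad(q\ge1),\qquad\Lambda=1+C_*\sum_{q\ge0}4^qt_q.
\]

\emph{Step 3.} Let $s_q=s_02^{-Mq}$, where $s_0$ is a power of two so small that (\ref{eq:eps}) holds and
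\begin{equation}\label{eq:p3}
C_*4^q\Big(t_qs_q+(t_q/\kappa_q)^{1/2}\big(s_q+\Lambda s_q^{1/4}\big)\Big)\le\tfrac12t_{q+1}\qquad(q\ge0).
\end{equation}
This is possible because $t_q/\kappa_q$ is bounded and $4^qs_q^{1/4}=s_0^{1/4}2^{-kq}$. Any smaller $s_0$ works as well.

Let $\mathcal K$ be the set of continuous fields $h$ on $\R^3$ such that
\[
h=0\text{ outside }U,\qquad[h]\le\Lambda,\qquad|h|\le\kappa_q/2\text{ on }L_q\text{ for all }q\ge0.
\]
This set is non-empty, convex and compact in the uniform norm. Given $h\in\mathcal K$, start from $T_0=F_0$ and carry out the construction of Section~\ref{sect:layer} for $q=0,1,2,\dots$ in turn.

\begin{lemma}\label{lem:fix}
For every $h\in\mathcal K$ and $q\ge0$ we have $\tau_q\le t_q$ and $\|w_q\|_{C^1}+\|h_q\|_\infty\le t_{q+1}$. Moreover, there is $h\in\mathcal K$ with $h=\sum_{q\ge0}h_q$.
\end{lemma}
\begin{proof}
We have $\tau_0=t_0$. Suppose that $\tau_q\le t_q$. We claim that
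\[
C_*4^q\|T_q\|_{L^\infty(Z_q)}|Z_q|^{1/3}\le\tfrac12t_{q+1}.
\]
For $q\ge1$ this follows from (\ref{eq:p1}). For $q=0$ it follows from (\ref{eq:p2}), because $|F_0|\le C_0|B_0|\le2C_0\kappa_0$ on $Z_0$. By (\ref{eq:p3}) and $H_q\le\Lambda$, the remaining terms on the right of (\ref{eq:L2}) add up to at most $t_{q+1}/2$. This proves the first assertion by induction.

Put $\mathcal Th=\sum_qh_q$. By (\ref{eq:L1}) and (\ref{eq:p3}),
\[
[\mathcal Th]\le\sum_{q\ge0}\big(C_*4^qt_q+\tfrac12t_{q+1}\big)\le\Lambda.
\]
By (b), only the terms $h_p$ with $p\ge q-1$ are non-zero on $L_q$. Hence $|\mathcal Th|\le2t_q\le\kappa_q/2$ on $L_q$ for $q\ge1$, and $|\mathcal Th|\le2t_1\le\kappa_0/2$ everywhere. So $\mathcal T$ maps $\mathcal K$ into itself.

Each layer has finitely many cubes, and the choice of good cubes does not depend on $h$. By Lemma~\ref{lem:cluster} and induction on $q$, the fields $T_q$, $D_q$ and $h_q$ depend continuously on $h$ in the uniform norm. The series for $\mathcal Th$ converges uniformly on $\mathcal K$, so $\mathcal T$ is continuous. Schauder's theorem gives a fixed point.
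\end{proof}

\subsection{Smoothness of the Flow}

The bounds used so far do not show that the eddies become weak as they approach $\partial U$. At the fixed point, however, the bounds improve themselves.

\begin{lemma}\label{lem:decay}
For the fixed point of Lemma~\ref{lem:fix}, $\tau_q=O(2^{-\beta q})$ as $q\to\infty$, for every $\beta$.
\end{lemma}
\begin{proof}
This holds for $\beta=k$. Suppose that it holds for some $\beta\ge k$. Then $\sigma_q=O(2^{-(\beta-\ell)q/2})$. Since $M/4=\ell+4$,
\begin{equation}\label{eq:boot}
4^q\sigma_qs_q^{1/4}=O\big(2^{-(\beta/2+\ell/2+2)q}\big).
\end{equation}
By (\ref{eq:L1}), $H_q\le\Lambda$ and $\beta\ge4$, it follows that $[h_q]=O(2^{-\beta q/2})$. As $h=\sum_ph_p$, property (b) now gives
\[
H_q\le\sum_{p\ge q-1}[h_p]=O(2^{-\beta q/2}).
\]
We insert this in (\ref{eq:L3}). The three terms of $C_*4^qE_q$ are each $O(2^{-(\beta+1)q})$: the first by (\ref{eq:p1}), the second because $M\ge3$, and the third by (\ref{eq:boot}). The last term of (\ref{eq:L3}) obeys the same bound if $N$ is large enough. So the statement holds for $\beta+1$.
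\end{proof}

\begin{theorem}\label{thm:pot}
There are fields $u\in C^\infty(\R^3)$ and $a\in C^1(\R^3)$, both vanishing outside $U$, such that $\nabla\cdot u=0$, $|\curl a|<\eta$ and, in the sense of distributions in $\Omega$,
\[
u\times(B_0+\curl a)=F_0+(\lambda-\Delta)a.
\]
\end{theorem}
\begin{proof}
Take the fixed point $h$ and put
\[
v=\sum_Qv_Q,\qquad u=(\lambda-\Delta)v,\qquad a_1=\sum_Qv_Q\times B_Q,\qquad a_2=\sum_{q\ge0}w_q,
\]
where $Q$ runs over the good cubes of all layers. The sums over $Q$ are locally finite in $U$. On $L_q$, (\ref{eq:c1}) gives $|\nabla^jv|\le C_j\sigma_qs_q^{6-4j}$, and the same bound holds for $a_1$. By Lemma~\ref{lem:decay}, this decays faster than any power of $d_q$. Hence $u$ and $a_1$, extended by zero, are smooth in $\R^3$, and $\nabla\cdot u=0$.

The series for $a_2$ converges in $C^1$, and $\curl a_2=h$. Let $a=a_1+a_2$ and $B=B_0+\curl a$. On a good cube $Q$ we have $u=u_Q$ and $B=B_0+h+b_Q$, and $u$ vanishes outside the good cubes. By (\ref{eq:first}) and (\ref{eq:P}),
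\[
u\times B=(\lambda-\Delta)a_1+\sum_{q\ge0}P_q.
\]
The last series converges in $L^\infty$ by (\ref{eq:L1}). Summing (\ref{eq:tel}), and using $T_0=F_0$ and $\tau_q\to0$, gives
\[
(\lambda-\Delta)a_2=\sum_{q\ge0}P_q-F_0.
\]
These two identities give the equation.

Finally, $|h|\le\kappa_0/2\le\eta/4$. On $L_q$, (\ref{eq:c1}) gives $|b_Q|\le Ct_q^{1/2}s_q^2$. This is less than $\eta/2$ for all $q$ if $s_0$ is chosen small enough in Step 3.
\end{proof}

\section{Results for the Proof of Theorem~\ref{thm:ext}}\label{sect:proof2}

\subsection{The Field near the Boundary}

Write $r=|x|$. For a radial function $g$ and a constant vector $c$,
\begin{equation}\label{eq:rad}
(\lambda-\Delta)(g\,c\times x)=(\lambda g-g''-4g'/r)\,c\times x.
\end{equation}
From now on $g$ is the solution of
\begin{equation}\label{eq:g}
(r^4g')'=\lambda r^4g,\qquad g(1)=0,\qquad g'(1)=-1.
\end{equation}
Integrating inwards from $r=1$ shows that $g>0$ on $(0,1)$. The field $g\,c\times x$ is divergence free, vanishes on $\partial\Omega$ and is annihilated by $\lambda-\Delta$.

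\begin{lemma}\label{lem:shell}
For all small $\delta>0$ there are smooth fields $B_1,F_1$ on the shell $S_\delta=\{1-2\delta\le r\le1\}$ such that
\begin{itemize}
\item[(i)] $\nabla\cdot B_1=0$, $(\lambda-\Delta)B_1=\curl F_1$, and $B_1=B^e$ on $\partial\Omega$;
\item[(ii)] $|\nabla B_1|\le C$, with $C$ independent of $\delta$;
\item[(iii)] $F_1=0$ near $\partial\Omega$, and $|F_1|\le C_\delta|B_1|$;
\item[(iv)] the zero set of $B_1$ has measure zero and misses the sphere $r=1-\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $B^e=0$. Choose a smooth function $p(r)$ with $\|p\|_{C^2}\le1$, with $p=0$ for $r\ge1-\delta/2$, and with $p(1-\delta)\ne0$. Put
\[
B_1=g\,e_3\times x+\curl(p\,e_3\times x),\qquad F_1=(\lambda-\Delta)(p\,e_3\times x).
\]
Then (i) and (ii) hold. The second term of $B_1$ is orthogonal to $e_3\times x$, and it equals $2p\,e_3$ on the $x_3$-axis. Hence $|B_1|\ge g|e_3\times x|$, and (iv) follows. By (\ref{eq:rad}), $F_1$ is a bounded multiple of $e_3\times x$, supported where $g$ is bounded below. This gives (iii).

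Now suppose that $B^e\ne0$. By the Cauchy--Kovalevskaya theorem, there is an analytic field $A$ near $\partial\Omega$ with $(\lambda-\Delta)A=0$ and with the same Cauchy data on $\partial\Omega$ as the field $A^e$ in (\ref{eq:Ae}). Then $\curl A=B^e$ on $\partial\Omega$. Put
\[
B_1=\curl A+g\,c\times x,\qquad F_1=0,\qquad|c|\le1.
\]
Properties (i)--(iii) hold for every such $c$.

The radial component of $B_1$ is analytic and independent of $c$. It does not vanish identically on $\partial\Omega$, by uniqueness for the exterior Neumann problem. So the zero set of $B_1$ has measure zero. For small $\delta$, the radial component also vanishes only on a set $N$ of zero area in the sphere $\Sigma=\{r=1-\delta\}$. For each $x\in\Sigma$, the vectors $c$ for which the tangential part of $B_1(x)$ vanishes form a line parallel to $x$, and this line depends smoothly on $x$. The union of these lines over $x\in N$ is the image of the null set $N\times\R$ under a smooth map $\Sigma\times\R\to\R^3$. It therefore has measure zero, and any $c$ outside it gives (iv).
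\end{proof}

\subsection{Extension to the Interior}

\begin{lemma}\label{lem:base}
Let $B^e$ and $B_*$ be as in Theorem~\ref{thm:ext}. For every $\eta>0$ there is a mean-field mode $(B_0,F_0)$ with $B_0=B^e$ on $\partial\Omega$ and $|B_0-B_*|<\eta$ in $\Omega$.
\end{lemma}
\begin{proof}
We first join $B_1$ to $B_*$. The field $Y=B_1-B_*$ is divergence free in $S_\delta$, vanishes on $\partial\Omega$, and is $O(\delta)$ by Lemma~\ref{lem:shell}(ii). From the identity $\curl\big(tY(tx)\times x\big)=\partial_t\big(t^2Y(tx)\big)$ we see that
\[
A_1(x)=-\int_1^{1/|x|}t\,Y(tx)\times x\dif t
\]
satisfies $\curl A_1=Y$ and $|A_1|\le C\delta^2$. Let $\zeta$ be a radial cut-off with $|\nabla\zeta|\le C/\delta$, equal to $1$ near $\{r\ge1-\delta\}$ and to $0$ near $\{r\le1-2\delta\}$. Put
\[
B_2=B_*+\curl(\zeta A_1).
\]
Then $B_2=B_1$ for $r\ge1-\delta$, and $|B_2-B_*|\le C\delta$. We fix $\delta$ with $C\delta<\eta/2$.

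Next we make the interior zeros isolated. By Lemma~\ref{lem:shell}(iv), $B_2$ has no zeros in $\{r_1\le r\le1-\delta\}$ for some $r_1<1-\delta$. Let $\psi$ be smooth, equal to $1$ for $r\le r_1$ and to $0$ for $r\ge1-\delta$. By Sard's theorem, $B_2$ has arbitrarily small regular values $c'$. For such a value put
\[
B_0=B_2-\tfrac12\curl(\psi\,c'\times x).
\]
If $c'$ is small enough, then $|B_0-B_*|<\eta$ and $B_0$ has no zeros in $\{r_1\le r\le1-\delta\}$. For $r\le r_1$ we have $B_0=B_2-c'$. So $B_0$ has finitely many zeros $x_1,\dots,x_J$ there, and $\nabla B_0$ is invertible at each of them.

It remains to choose $F_0$. The field $(\lambda-\Delta)B_0$ is divergence free, so it equals $\curl F$ for some $F\in C^\infty(\overline\Omega)$. On the simply connected shell $\{1-\delta\le r\le1\}$ the field $F-F_1$ is curl free, and hence equals $\nabla\theta$ for a smooth function $\theta$. Extend $\theta$ smoothly to $\overline\Omega$ in such a way that $\nabla\theta(x_j)=F(x_j)$ for every $j$. Put $F_0=F-\nabla\theta$.

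On the shell $F_0=F_1$, so $F_0$ has compact support in $\Omega$ and $|F_0|\le C_\delta|B_0|$ there. Near $x_j$ we have $|F_0|\le C|x-x_j|\le C'|B_0|$. On the rest of the ball $|B_0|$ is bounded below. Thus (\ref{eq:mf}) holds, and the zero set of $B_0$ has measure zero.
\end{proof}

\section{Examples}\label{sect:ex}

We finish with two explicit mean-field modes, to which Theorem~\ref{thm:real} applies directly. Both have the form
\begin{equation}\label{eq:ex}
B_0=f(r)\,e_3\times x+\curl\big(p(r)\,e_3\times x\big),
\end{equation}
with $f$ and $p$ smooth and constant near $r=0$. We use the following fact, which is proved by subtracting a gradient as in Lemma~\ref{lem:base}. A smooth divergence free field supported in a closed ball is the curl of a smooth field supported in any larger concentric ball.

\subsection{An Invisible Dynamo}
Let $f$ be positive on $[0,1)$ and equal to the function $g$ in (\ref{eq:g}) for $r\ge1/4$. Let $p$ be positive on $[0,3/4)$ and zero for $r\ge3/4$. Inside $\Omega$, the field (\ref{eq:ex}) vanishes only on the two segments of the axis with $r\ge3/4$. Take
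\[
F_0=(\lambda-\Delta)(p\,e_3\times x)+\tilde F,
\]
where $\curl\tilde F=(\lambda-\Delta)(f\,e_3\times x)$ and $\tilde F$ is supported in $r\le1/2$. The first term is bounded by a multiple of $f|e_3\times x|$, and the second is supported where $B_0\ne0$. So (\ref{eq:mf}) holds.

The resulting dynamo field equals $g\,e_3\times x$ in a shell below the surface and is zero outside. For $\lambda=0$ the field in this shell is $\tfrac13(r^{-3}-1)\,e_3\times x$. The poloidal field, which must be present by~\cite{ksb,kaiser}, is confined entirely beneath the shell.

\subsection{A Steady Axial Dipole}
Let $\lambda=0$. Let $p$ be positive, with $p=r^{-3}$ for $r\ge1/4$. Let $f$ be positive on $[0,3/4)$ and zero for $r\ge3/4$. Then (\ref{eq:ex}) has no zeros, and it equals the field of a point dipole for $r\ge3/4$. The field $-\Delta B_0$ is supported in $r\le3/4$, so it is the curl of some $F_0\in C_c^\infty(\Omega)$, and (\ref{eq:mf}) holds.

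The resulting steady dynamo field is exactly that of a point dipole near and outside the surface. In the interior it is as close as we wish, uniformly, to the axisymmetric field (\ref{eq:ex}). The asymmetry that Cowling's theorem demands is carried by the eddies and never reaches the surface.

\end{document}
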